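\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[Transgression and prolongation of Lie group extensions]
{Transgression and prolongation of abelian Lie group extensions: a short proof}
\author{Claude}
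\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a connected split normal subgroup of a locally convex Lie group $G$
and let $A$ be a smooth $G$-module. For vanishing $\HH^1_s(N,A)$, Mickelsson and
Wagner attached to a smoothly invariant extension of $N$ by $A$ a class in
$\HH^3_s(G/N,A^N)$ which decides whether the extension can be prolonged to $G$.
We give a short proof of their theorem by extending the $2$-cocycle to a cochain
on $G$ whose coboundary descends to $G/N$. Like the original proof, ours uses that
the identification of $Z^1_s(N,A)$ with $A/A^N$ is smooth. We show that this is
automatic in the usual Fr\'echet setting, and that the theorem is false without it.
\end{abstract}

\maketitle

\section{Introduction}

An extension of Lie groups $1\to N\to G\to H\to1$ is in particular a principal
$N$-bundle over $H$. If $\hN$ is an extension of $N$ by an abelian group $A$, the
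problem of lifting the structure group to $\hN$ defines a gerbe over $H$. In gauge
theory such gerbes describe Hamiltonian anomalies. The group theoretic form of the
lifting problem asks whether $\hN$ is the restriction of an extension $\hG$ of $G$
by $A$.

Mickelsson and Wagner answered this question in terms of locally smooth
cohomology \cite[Theorems 4.6 and 4.7]{MW}. Let $N$ be connected, let $A$ be a
smooth $G$-module in which the invariants $A^N$ form a split Lie subgroup, and
suppose that $\HH^1_s(N,A)$ vanishes. On the smoothly invariant classes they define
a transgression
\[
\tau:\HH^2_s(N,A)^{[G]}\to\HH^3_s(H,A^N),
\]
as the characteristic class of a smooth crossed module. For connected $H$ they show
that $\hG$ exists precisely when $\tau$ kills the class of $\hN$, and that the
possible $\hG$ are then parametrized by $\HH^2_s(H,A^N)$. Their proof puts a Lie
group structure on a group of automorphisms of $\hN$, applies Neeb's obstruction
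theorem for smooth crossed modules \cite[Theorem III.8]{Ne07}, and classifies the
extensions of a smooth crossed module \cite[Appendix C]{MW}.

Our proof needs none of these three steps. We extend the cocycle $f$ of $\hN$ to a
cochain $F$ on $G$ whose coboundary is the pull-back of a cochain $\omega$ on $H$,
and put $\tau([f])=[\omega]$. The cochain $F$ is read off from a possibly
non-associative product on $\hN\times H$ (cf.\ Proposition \ref{existence}). The
conditions on $F$ are linear, so its uniqueness only has to be examined when $f$ is
trivial, and there two substitutions suffice (cf.\ Proposition \ref{uniqueness}).
Independence of choices, additivity, the prolongation criterion and the
parametrization then follow in a few lines (cf.\ Theorems \ref{transgression} and
\ref{prolongation}). The only result we quote for this is the correspondence between
abelian Lie group extensions and $2$-cocycles. Afterwards we also recover the smooth
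crossed module, which has been applied to $2$-groups in \cite{MN}, and see that the
two definitions of $\tau$ agree (cf.\ Theorem \ref{crossed}). We do not revisit the
applications to loop groups, tori and gauge groups given in \cite{MW}.

One hypothesis needs a comment. In \cite{MW} the equation $\HH^1_s(N,A)=0$ serves to
identify $Z^1_s(N,A)$ with the Lie group $A/A^N$, and the proof of
\cite[Proposition 4.5]{MW} tacitly uses that a smooth family of $1$-cocycles thereby
becomes a smooth map into $A/A^N$. We state this explicitly in Definition
\ref{vanishing}. It follows from $\HH^1_s(N,A)=0$ for central extensions, and also
when $G$ is a Fr\'echet--Lie group and $A$ is a Fr\'echet space modulo a discrete
subgroup (cf.\ Proposition \ref{automatic}). For general locally convex modules it
cannot be omitted from any proof, since the prolongation criterion is false without
it (cf.\ Example \ref{counterexample}).

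The algebraic ideas we use are classical. For discrete groups the theorem is part of
an exact sequence of Hochschild and Serre \cite{HS}, whose direct method is the model
for our use of descending coboundaries and our normalization of cochains. The
description by crossed modules is due to Huebschmann \cite{Hu}. The product on
$\hN\times H$ is the one from Schreier's extension theory, and Eilenberg and
Mac\,Lane introduced both the obstruction $3$-cocycle \cite{EM1} and the
interpretation of $3$-cocycles as associators \cite{EM2}. In the locally smooth
setting, the sequence one degree lower is treated in \cite[Appendix D]{Ne04}. For
the module of circle valued functions on $G$, a cochain with descending coboundary
is built from a class in $\HH^3(H,\mathbb Z)$ in \cite[Section 6]{MW}. Our
contribution is to combine these devices into a direct proof for all the Lie groups
and modules in question, and to isolate the smoothness that it requires.

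Section 2 fixes the notation and Section 3 contains the one lemma on automorphisms
that we need. The transgression and the prolongation criterion are the subject of
Section 4, and the crossed module is that of Section 5. The Appendix, on which the
proofs do not depend, discusses the vanishing hypothesis.

\section{Preliminaries and notations}

Lie groups are modelled on locally convex spaces, as in \cite{GN,Ne04}. A Lie
subgroup is \emph{split} if the projection onto its coset space is a smooth
principal bundle. A smooth map with values in a split subgroup is smooth as a map
into that subgroup. The kernel of an extension of Lie groups is always assumed to
be split.

Throughout, $N$ is a connected split normal Lie subgroup of a Lie group $G$, with
quotient map $\pi:G\to H:=G/N$. Further, $A$ is a smooth $G$-module, written
additively, and $Z:=A^N$ is a split Lie subgroup of $A$. Thus $Z$ is a smooth
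$H$-module. A map on a Lie group is \emph{locally smooth} if it is smooth near the
identity. We fix locally smooth sections
\[
\sigma:H\to G,\quad h\mapsto\sigma_h,\qquad\text{and}\qquad\rho:A/Z\to A
\]
with $\sigma_1=1$ and $\rho(0)=0$. Each $g\in G$ has a unique expression
$g=n\sigma_h$ with $n\in N$ and $h\in H$, and $n,h$ are locally smooth functions
of $g$.

The group $C^p_s(G,A)$ consists of the locally smooth maps $G^p\to A$ which vanish
as soon as one argument equals $1$. The differential
\begin{align*}
(dc)(g_0,\dots,g_p)={}&g_0.c(g_1,\dots,g_p)
+\sum_{i=1}^p(-1)^ic(g_0,\dots,g_{i-1}g_i,\dots,g_p)\\
&+(-1)^{p+1}c(g_0,\dots,g_{p-1})
\end{align*}
defines the cocycles $Z^p_s(G,A)$ and the cohomology $\HH^p_s(G,A)$. We write $d_N$
for the differential on $N$. Pull-back is an injective map of complexes
$\pi^*:C^p_s(H,Z)\to C^p_s(G,A)$.

For any cochain $F\in C^2_s(G,A)$, let $A\times_FG$ be the set $A\times G$ with the
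product
\begin{equation}\label{product}
(a,g)(a',g')=(a+g.a'+F(g,g'),gg').
\end{equation}
We identify $a\in A$ with $(a,1)$. Elements $\xi,\xi',\xi''$ above $g,g',g''$ satisfy
\begin{equation}\label{associator}
\xi(\xi'\xi'')=dF(g,g',g'')\cdot\bigl((\xi\xi')\xi''\bigr).
\end{equation}
We use the following standard fact \cite[Section II]{Ne04}, for $N$ as well as for
$G$. \emph{If $G$ is connected and $dF=0$, then $A\times_FG$ is a Lie group extension
of $G$ by $A$, with the product manifold structure over some identity neighbourhood.
This gives a bijection from $\HH^2_s(G,A)$ onto the set of equivalence classes of
Lie group extensions of $G$ by the module $A$.}

A cocycle $f\in Z^2_s(N,A)$ is \emph{smoothly invariant} if there is a map
$\theta:G\to C^1_s(N,A)$ with $\theta(1)=0$ such that $(g,n)\mapsto\theta(g)(n)$ is
locally smooth and
\begin{equation}\label{invariant}
d_N\theta(g)=g.f-f,\qquad\text{where }(g.f)(n,n'):=g.f(g^{-1}ng,g^{-1}n'g).
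\end{equation}
The classes of these cocycles form the subgroup $\HH^2_s(N,A)^{[G]}$
(cf.\ \cite[Definition 3.5]{MW}).

\begin{definition}\label{vanishing}
The equation $\HH^1_s(N,A)=0$ says that $d_N$ induces a bijection
$A/Z\to Z^1_s(N,A)$. We say that $\HH^1_s(N,A)$ \emph{vanishes smoothly} if, in
addition, a map $M\to Z^1_s(N,A)$, $m\mapsto\kappa_m$, corresponds to a smooth map
$M\to A/Z$ whenever $(m,n)\mapsto\kappa_m(n)$ is smooth. This is required only for
manifolds $M$ modelled on finite products of the model spaces of $N$, $H$, $Z$ and
$A/Z$.
\end{definition}

\emph{In Sections 3--5 we assume that $\HH^1_s(N,A)$ vanishes smoothly.}

\begin{remark}\label{spread}
Let $\varphi_m:K\to L$, $m\in M$, be homomorphisms between Lie groups, and let $V$ be
an open identity neighbourhood generating $K$. If $(m,x)\mapsto\varphi_m(x)$ is smooth
on $M\times V$, then it is smooth on $M\times K$. Indeed, the $x_0$ for which
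$m\mapsto\varphi_m(x_0)$ is smooth form a subgroup containing $V$, and
$\varphi_m(x_0x)=\varphi_m(x_0)\varphi_m(x)$. The same holds for $1$-cocycles on $N$,
viewed as homomorphisms $N\to A\rtimes N$.
\end{remark}

\section{On lifting of automorphisms}

Let $f\in Z^2_s(N,A)$ be smoothly invariant and let $q:\hN=A\times_fN\to N$ be its
extension. A \emph{lift} of $g\in G$ is a pair
$\gamma=(\varphi,g)\in\Aut(\hN)\times G$ with
\[
\varphi(a)=g.a\quad(a\in A),\qquad q(\varphi(x))=g\,q(x)\,g^{-1}\quad(x\in\hN).
\]
We write $\gamma(x):=\varphi(x)$ and $\pr(\gamma):=g$. The lifts form a group
$\Gamma$. Conjugation by $x\in\hN$ is a lift $\alpha(x)$ of $q(x)$, and
$\alpha:\hN\to\Gamma$ is a homomorphism. A family $(\gamma_m)_{m\in M}$ of lifts is
called \emph{smooth} if $m\mapsto\pr(\gamma_m)$ and $(m,x)\mapsto\gamma_m(x)$ are
smooth. Products of smooth families are smooth.

\begin{lemma}\label{lifts}
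The following assertions hold:
\begin{itemize}
\item[(a)] Every $g\in G$ has a lift $\lambda_g$. These can be chosen so that
$\lambda_1=1$ and so that they form a smooth family for $g$ near $1$.
\item[(b)] If $\gamma$ and $\gamma'$ lift the same element, then
$\gamma'=\alpha(a)\gamma$ for some $a\in A$, which is unique modulo $Z$. If $\gamma$
and $\gamma'$ vary in smooth families, then $a+Z\in A/Z$ varies smoothly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We take the formula of \cite[Lemma 3.6]{MW},
\[
\lambda_g(a,n):=\bigl(g.a+\theta(g)(gng^{-1}),\,gng^{-1}\bigr).
\]
This map is bijective, and by \eqref{product} its multiplicativity is equation
\eqref{invariant}. The map and its inverse are smooth on $q^{-1}(V)$ for a small
identity neighbourhood $V\subseteq N$. For $g$ near $1$ a single $V$ will do, and
$\lambda_g(x)$ is then smooth in $(g,x)$. As $N$ is connected, $q^{-1}(V)$ generates
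$\hN$, so Remark \ref{spread} applies.

(b) The element $\gamma(x)\gamma'(x)^{-1}$ lies in $A$ and is unchanged when $x$ is
replaced by an element of $xA$. Hence it equals $\kappa(q(\gamma(x)))$ for a map
$\kappa:N\to A$. Since $\gamma$ and $\gamma'$ are multiplicative,
$\kappa(nn')=\kappa(n)+n.\kappa(n')$. Local sections of $q$ show that $\kappa$ is
smooth, jointly with the parameter in the case of families. Finally,
$y\,(aya^{-1})^{-1}=q(y).a-a$ for $y\in\hN$, so $\gamma'=\alpha(a)\gamma$ is equivalent
to $\kappa=d_Na$. The claim is now Definition \ref{vanishing}.
\end{proof}

\section{The transgression map}

We call a cochain on $G$ \emph{horizontal} if it vanishes as soon as one argument
lies in $N$.

\begin{lemma}\label{descent}
Let $c\in C^p_s(G,A)$ with $p\geq1$. If $c$ and $dc$ are horizontal, then
$c\in\pi^*C^p_s(H,Z)$.
\end{lemma}

\begin{proof}
For $n\in N$ only two terms of $dc(g_1,\dots,g_i,n,g_{i+1},\dots,g_p)=0$ survive. For
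$i=p$, for $0<i<p$ and for $i=0$ they give, respectively,
\begin{gather*}
c(\dots,g_pn)=c(\dots,g_p),\qquad
c(\dots,g_in,g_{i+1},\dots)=c(\dots,g_i,ng_{i+1},\dots),\\
n.c(g_1,\dots)=c(ng_1,\dots).
\end{gather*}
Working from the last argument to the first, we see that $c$ depends only on the
cosets $\pi(g_i)$, and then that its values lie in $Z$. So $c$ is the pull-back of the
locally smooth cochain $c(\sigma_{h_1},\dots,\sigma_{h_p})$.
\end{proof}

\begin{definition}\label{transgressive}
A cochain $F\in C^2_s(G,A)$ is \emph{transgressive} if $dF$ is horizontal and if for
each $g\in G$ the following map is locally smooth:
\[
F_g:N\to A,\qquad F_g(n):=F(g,g^{-1}ng)-F(n,g).
\]
\end{definition}

The transgressive cochains form a group. It contains all coboundaries, because
$(db)_g(n)=g.b(g^{-1}ng)-b(n)+b(g)-n.b(g)$. In $A\times_FG$ the map $F_g$ is
characterized by
\begin{equation}\label{commute}
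(0,g)\,(0,g^{-1}ng)=(F_g(n),n)\,(0,g).
\end{equation}
If $G$ is connected, every cocycle $F$ is therefore transgressive, since conjugation
by $(0,g)$ is smooth in the Lie group $A\times_FG$.

\begin{proposition}\label{existence}
Every smoothly invariant $f\in Z^2_s(N,A)$ is the restriction of a transgressive
cochain.
\end{proposition}

\begin{proof}
Put $s_h:=\lambda_{\sigma_h}$ and $\nu(h,k):=\sigma_h\sigma_k\sigma_{hk}^{-1}\in N$.
Both $s_hs_k$ and $\alpha(0,\nu(h,k))s_{hk}$ are lifts of $\sigma_h\sigma_k$. They form
smooth families near $(1,1)$, and they agree if $h=1$ or $k=1$. Lemma \ref{lifts}(b)
and the section $\rho$ thus give a locally smooth map $u:H\times H\to\hN$ with
\begin{equation}\label{u}
s_hs_k=\alpha(u(h,k))\,s_{hk},\qquad u(h,1)=u(1,k)=1.
\end{equation}
Define a product on $\hN\times H$ by
\[
(x,h)(x',k):=\bigl(x\,s_h(x')\,u(h,k),\,hk\bigr).
\]
The bijection $((a,n),h)\mapsto(a,n\sigma_h)$ onto $A\times G$ turns it into the
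product \eqref{product}, where $F(n\sigma_h,n'\sigma_k)$ is the $A$-component of
$(0,n)\,s_h(0,n')\,u(h,k)$. This description shows that $F\in C^2_s(G,A)$ and that
$F$ restricts to $f$.

Let $\xi=(x,h)$, $\xi'=(x',k)$, $\xi''=(x'',l)$ and $y:=x\,s_h(x')\,s_hs_k(x'')$. Using
\eqref{u} in the second line, we find
\begin{equation}\label{brackets}
\begin{aligned}
\xi(\xi'\xi'')&=\bigl(y\,s_h(u(k,l))\,u(h,kl),\ hkl\bigr),\\
(\xi\xi')\xi''&=\bigl(y\,u(h,k)\,u(hk,l),\ hkl\bigr).
\end{aligned}
\end{equation}
These agree if one of $h,k,l$ equals $1$, so $dF$ is horizontal by
\eqref{associator}. Finally, $\xi\,(x',1)=(\gamma(x'),1)\,\xi$ with
$\gamma:=\alpha(x)s_h$. If $\xi$ corresponds to $(0,g)$, comparison with
\eqref{commute} gives $(F_g(n),n)=\gamma(0,g^{-1}ng)$, and so $F_g$ is locally smooth.
\end{proof}

\begin{proposition}\label{uniqueness}
If a transgressive cochain $F$ restricts to a coboundary on $N$, then
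$F=db+\pi^*\beta$ with $b\in C^1_s(G,A)$ and $\beta\in C^2_s(H,Z)$.
\end{proposition}

\begin{proof}
By Lemma \ref{descent} it suffices to make $F$ horizontal by adding coboundaries.
Let $F$ restrict to $d_Nb_0$ and put $b_1(n\sigma_h):=F(n,\sigma_h)-b_0(n)$. Then
\[
(F+db_1)(n,n'\sigma_h)=dF(n,n',\sigma_h)=0\qquad(n,n'\in N),
\]
so we may assume that $F$ vanishes on $N\times G$. The equation $dF(n,g,g')=0$ now
reads
\begin{equation}\label{equivariant}
F(ng,g')=n.F(g,g').
\end{equation}
In view of this, $dF(g,g^{-1}ng,g^{-1}n'g)=0$ reads $F_g(nn')=F_g(n)+n.F_g(n')$. Hence
$F_g\in Z^1_s(N,A)$ for every $g$. As $(g,n)\mapsto F_g(n)$ is locally smooth, Remark
\ref{spread}, Definition \ref{vanishing} and the section $\rho$ provide
$a\in C^1_s(H,A)$ with $F_{\sigma_h}=d_N(a(h))$ for all $h$.

Put $b_2(n\sigma_h):=n.a(h)$. Then $db_2$ vanishes on $N\times G$, and
\[
db_2(\sigma_h,\sigma_h^{-1}n\sigma_h)=a(h)-n.a(h)=-F(\sigma_h,\sigma_h^{-1}n\sigma_h).
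\]
So $F+db_2$ vanishes on $N\times G$ and on $\sigma(H)\times N$. It again satisfies
\eqref{equivariant}, and therefore vanishes on all of $G\times N$.
\end{proof}

\begin{theorem}\label{transgression}
Suppose that $\HH^1_s(N,A)$ vanishes smoothly. Then there is a well-defined
homomorphism
\[
\tau:\HH^2_s(N,A)^{[G]}\to\HH^3_s(H,A^N),\qquad\tau([f]):=[\omega],
\]
where $\pi^*\omega=dF$ for any transgressive cochain $F$ whose restriction to $N$
represents $[f]$.
\end{theorem}

\begin{proof}
The cochain $F$ exists by Proposition \ref{existence}, and $\omega$ exists by Lemma
\ref{descent}. Since $\pi^*$ is injective, $\omega$ is a cocycle and depends additively
on $F$. By Proposition \ref{uniqueness} two choices of $F$ differ by some
$db+\pi^*\beta$, so the corresponding cocycles $\omega$ differ by $d\beta$.
\end{proof}

A \emph{prolongation} of $\hN$ is a Lie group extension $\hG$ of $G$ by the module $A$
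whose restriction to $N$ is equivalent to $\hN$.

\begin{theorem}\label{prolongation}
Suppose that $\HH^1_s(N,A)$ vanishes smoothly and that $H$ is connected. For a
smoothly invariant $f\in Z^2_s(N,A)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\tau([f])=0$.
\item[(b)] The extension $\hN=A\times_fN$ has a prolongation.
\end{itemize}
In this case $\HH^2_s(H,A^N)$ acts simply transitively on the set of equivalence
classes of prolongations.
\end{theorem}

\begin{proof}
The group $G$ is connected, so the classes of prolongations form the fibre of
$\res:\HH^2_s(G,A)\to\HH^2_s(N,A)$ over $[f]$. Let $F$ and $\omega$ be as in Theorem
\ref{transgression}. If $\omega=d\beta$, then $F-\pi^*\beta$ is a cocycle whose class
lies in this fibre. Conversely, such a cocycle is transgressive, and using it to
compute $\tau([f])$ gives $\omega=0$.

It remains to see that $\pi^*$ maps $\HH^2_s(H,Z)$ isomorphically onto $\ker(\res)$.
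Clearly $\res\circ\pi^*=0$. A cocycle with class in $\ker(\res)$ has the form
$db+\pi^*\beta$ by Proposition \ref{uniqueness}, and then $d\beta=0$. This proves
surjectivity. If $\pi^*\beta=db$, then $b|_N$ is a $1$-cocycle, so $b|_N=d_Na$ for some
$a\in A$. Lemma \ref{descent} gives $b-da=\pi^*b'$, and hence $\beta=db'$.
\end{proof}

\begin{remark}
The classification is the same if the identification of $\hG|_N$ with $\hN$ is
regarded as part of a prolongation. By Lemma \ref{lifts}(b), two identifications
differ by conjugation with an element of $A$, and this extends to a self-equivalence
of $\hG$.
\end{remark}

\section{More on the transgression: the smooth crossed module}

A morphism of Lie groups $\alpha:\hN\to\Gamma$, with a smooth action of $\Gamma$ on
$\hN$ by automorphisms, is a \emph{smooth crossed module} if
\begin{equation}\label{cm}
\alpha(\gamma(x))=\gamma\alpha(x)\gamma^{-1},\qquad\alpha(x)(y)=xyx^{-1},
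\end{equation}
the kernel and image of $\alpha$ are split Lie subgroups, and $\alpha$ induces an
isomorphism of $\hN/\ker(\alpha)$ onto the image. Let $s$ be a locally smooth section
of $\Gamma\to\Gamma/\alpha(\hN)$ and let $u$ be a locally smooth map satisfying
\eqref{u}. The \emph{characteristic class} \cite[Lemma III.6]{Ne07} is by definition
the class of
\begin{equation}\label{chi}
(h,k,l)\mapsto s_h(u(k,l))\,u(h,kl)\,u(hk,l)^{-1}\,u(h,k)^{-1}.
\end{equation}

\begin{theorem}\label{crossed}
In the situation of Section 3, the group $\Gamma$ is a Lie group extension of $G$ by
$A/Z$, and $\alpha:\hN\to\Gamma$ is a smooth crossed module with kernel $Z$, cokernel
$H$ and characteristic class $\tau([f])$.
\end{theorem}

\begin{proof}
Let $U\subseteq G$ be an open identity neighbourhood on which $(\lambda_g)$ is smooth.
For $\gamma\in\Gamma$ consider the smooth family
\[
A/Z\times U\to\pr^{-1}(U\pr(\gamma)),\qquad(a+Z,g)\mapsto\alpha(a)\lambda_g\gamma.
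\]
By Lemma \ref{lifts}(b) this map is bijective, and a family of lifts in its range is
smooth exactly when its coordinates in $A/Z\times U$ are smooth. So these maps are
compatible local trivializations of a principal $A/Z$-bundle $\Gamma\to G$, and the
multiplication, the action on $\hN$ and $\alpha$ are smooth. For the inversion, let
$(\gamma_m)$ be a smooth family and $g_m:=\pr(\gamma_m)$. Locally we can choose
$y'\in\hN$ above $g_m^{-1}q(y)g_m$ as a smooth function of $(m,y)\in M\times\hN$. Then
$a:=y\,\gamma_m(y')^{-1}$ lies in $A$, and $\gamma_m^{-1}(y)=(g_m^{-1}.a)\,y'$ is smooth.

The identities \eqref{cm} hold by definition. Lemma \ref{lifts}(b) gives
$\ker(\alpha)=Z$ and $\alpha(\hN)=\pr^{-1}(N)$. The latter is a split Lie subgroup with
quotient $H$, because $h\mapsto s_h$ is a locally smooth section of $\pi\circ\pr$. The
bundle map $\alpha:\hN\to\pr^{-1}(N)$ over $N$ is $A\to A/Z$ on the fibres, so it is a
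principal $Z$-bundle. Hence we have a smooth crossed module. Taking $x=x'=x''=1$ in
\eqref{brackets} and using \eqref{associator}, we see that \eqref{chi} equals
$dF(\sigma_h,\sigma_k,\sigma_l)=\omega(h,k,l)$.
\end{proof}

\appendix

\section{The vanishing of the first cohomology}

We first give two cases in which Definition \ref{vanishing} asks for nothing beyond
$\HH^1_s(N,A)=0$, and then show that in general the smoothness condition is needed.

\begin{proposition}\label{automatic}
If $\HH^1_s(N,A)=0$, then it vanishes smoothly in each of the following cases:
\begin{itemize}
\item[(a)] $N$ acts trivially on $A$.
\item[(b)] $G$ is modelled on a Fr\'echet space, and $A=\fa/\Lambda$ for a Fr\'echet
space $\fa$ and a discrete subgroup $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a) we have $A/Z=0$. In case (b), $N$ and all parameter manifolds $M$ are
modelled on Fr\'echet spaces. We use three standard facts of calculus \cite{GN,KM}.
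A map from $M$ to a Fr\'echet space is smooth if it is smooth along smooth curves.
The space $C^\infty(N,\fa)$ is complete in the compact-open $C^\infty$-topology, and
smooth maps $\R\times N\to\fa$ define smooth curves in it. Bounded linear maps
preserve smooth curves.

As $N$ is connected, two continuous maps $N\to\fa$ which vanish at $1$ and agree
modulo $\Lambda$ are equal. It follows that $Z=\fa^N/\Lambda$ and that
$\HH^1_s(N,\fa)=0$. Since $Z$ is split, $\fa^N$ has a closed complement $\fb$ in $\fa$.
Thus $d_N$ is a continuous linear bijection from $\fb$ onto the closed subspace
$Z^1_s(N,\fa)$ of $C^\infty(N,\fa)$. Every closed, bounded, absolutely convex subset of
this subspace is the unit ball of a Banach space, on which $d_N^{-1}$ is continuous
by the closed graph theorem. So $d_N^{-1}$ is bounded.

Now let $\kappa_m=d_N(a_m+\Lambda)$, with $a_m\in\fb$, be a smooth family of cocycles.
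On a small connected product neighbourhood of $(m_0,1)$ the map
$(m,n)\mapsto\kappa_m(n)$ has a smooth lift to $\fa$ vanishing for $n=1$, and by
connectedness this lift is $n.a_m-a_m$. By Remark \ref{spread}, the map
$(m,n)\mapsto n.a_m-a_m$ is then smooth on $M\times N$. The three facts show that
$m\mapsto a_m$ is smooth.
\end{proof}

\begin{example}\label{counterexample}
We construct connected groups $G$ and $N$ and a complete locally convex module $A$
with $\HH^1_s(N,A)=0$ and $A^N=0$, together with a smoothly invariant cocycle whose
extension has no prolongation. Since $\HH^3_s(H,A^N)=0$, no definition of $\tau$ can
make the criterion of Theorem \ref{prolongation} hold here.

Let $A$ be the space of finitely supported real functions of $r\in(0,1]$. We give it
the seminorms $\sup_rw(r)|a(r)|$, where $w\geq0$ ranges over the functions that are
bounded outside a countable set. This space is complete: a Cauchy net converges in
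every seminorm to its pointwise limit, and a function of infinite support makes some
seminorm infinite. The linear bijection $a\mapsto a/r$ is discontinuous, because no
admissible $w$ dominates $1/r$. On the other hand, multiplication
$C[0,1]\times A\to A$ is continuous. So $e^{tr}a$ and $\varepsilon_ta$, where
$\varepsilon_t:=(e^{tr}-1)/r$, are smooth functions of $(t,a)\in\R\times A$.

Let $K:=\R\times A\times A$ with the product
\[
(s,y,v)(s',y',v')=(s+s',\,y+y',\,v+v'+sy').
\]
Put $G:=\R\times K$, where $t\in\R$ acts on $A$ by $e^{tr}$ and $K$ acts trivially. The
elements $(t,v):=(t,(0,0,v))$ form a connected split central subgroup $N$. For
$z:=(1,0)\in N$ the operator $z-1=e^r-1$ is bijective on $A$, so $A^N=0$. Every
$1$-cocycle $\kappa$ on $N$ satisfies $(z-1)\kappa(n)=(n-1)\kappa(z)$ and is therefore
the coboundary of $(z-1)^{-1}\kappa(z)$. Thus $\HH^1_s(N,A)=0$.

The discontinuous cochain $b(t,v):=v/r$ has the smooth coboundary
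\[
f\bigl((t,v),(t',v')\bigr)=\varepsilon_tv'.
\]
This cocycle is smoothly invariant, since for $g\in\{t\}\times K$ the cochain
$\theta(g):=g.b-b$ is $(t',v')\mapsto\varepsilon_tv'$.

Suppose that $\hN=A\times_fN$ has a prolongation $\hG$. Let $\widehat K$ be the
preimage of $K$ and put $\hat z:=(0,z)\in\hN$. Since $A$ is central in $\widehat K$, the
map $\chi(x):=\hat zx\hat z^{-1}x^{-1}$ is a homomorphism $\widehat K\to A$, and
\eqref{product} gives
\[
\chi\bigl(a,(0,v)\bigr)=(e^r-1)(a+v/r).
\]
The commutator of $(1,0,0)$ and $(0,v,0)$ in $K$ is $(0,0,v)$. Choose preimages of
these two elements in $\widehat K$, the second depending smoothly on $v$ near $0$.
Their commutator has the form $(a(v),(0,v))$ with $a(v)$ continuous near $0$. As
$\chi$ kills commutators, $a(v)=-v/r$, which is a contradiction.
\end{example}

\end{document}
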